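\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sinks}{\operatorname{sinks}}

\begin{document}

\title{Polynomial Pivot Rules on Products of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strategy improvement can be viewed as the simplex algorithm on a polyhedron that resembles a product of simplices. On such polyhedra a short improving path always exists, because every optimal action is one switch away. This argument fails when the simplices are replaced by other polytopes, even by polygons. We prove that polynomial improving paths still exist when the actions at each state form an arbitrary polytope of bounded dimension. For $k$ states and action polytopes of dimension at most $r$ with $n$ facets in total, $k^rn^{r-1}$ steps suffice. This holds for linear programs and for two-player stochastic games, and it gives a strongly polynomial simplex algorithm on this class for every fixed $r$. For products of polygons and simplices we prove a quadratic bound that depends only on the combinatorial type and holds for all abstract objective functions. It follows from a local criterion for lopsidedness: a simple polyhedron whose bounded $2$-faces are quadrilaterals has a lopsided vertex set and satisfies the monotone Hirsch bound.
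\end{abstract}

\section{Introduction}\label{sec:intro}

The simplex algorithm and strategy improvement both repeat a local improving move until none is left. For a long time they were the main candidates for solving linear programs (LPs) and mean payoff games in strongly polynomial time. Both problems have now been solved in strongly polynomial time by a different method \cite{openai,litangfang,comin}. That method does not walk along the edges of the feasible region, and it remains open whether the simplex algorithm has a polynomial pivot rule.

Since a pivot rule can now afford to solve LPs, the first obstacle is geometric. We do not know whether every LP has a short improving path from every vertex to the optimum. This is the monotone version of the polynomial Hirsch conjecture. Kalai \cite{kalai92} proved a quasi-polynomial upper bound, and polynomial bounds are known only for special classes.

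The polyhedra that come from games form one such class. Maat \cite{maat} showed that strategy improvement for nondegenerate longest shortest path problems is the simplex algorithm on an explicit LP. Its feasible region looks like part of a product of simplices, with one simplex for each Maximizer node. A short improving path is easy to find there. Unless the current strategy is optimal, some edge of a fixed optimal strategy is improving, and after switching to that edge we never need to change it again.

This argument needs any two actions at a state to be adjacent. Suppose instead that the actions at a state are the vertices of a polytope, as happens when transition probabilities may be chosen subject to linear constraints. A pivot then moves one action along an edge of its polytope. The optimal action may be far away, and which edges are improving depends on the actions at all other states. A walk may therefore be sent back and forth in one polytope whenever it makes progress in another. The undirected diameter of a product is just the sum of the diameters of its factors, but this says nothing about improving paths.

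\paragraph{Contributions.} We show that this interaction between the factors costs only a polynomial number of steps. We consider what we call \emph{productlike} polyhedra, which are built from $k$ polytopes $Q_1,\ldots,Q_k$ with $n$ facets in total. They include the LPs of \cite{maat} and the LPs of Markov decision processes with polytopes of actions. If every $Q_i$ has dimension at most $r$, then from every vertex there is an improving path to an optimum of length at most $k^rn^{r-1}$. If the $Q_i$ are simplicial, of any dimension, then $k^2n$ steps suffice. For fixed $r$, and in the simplicial case, the path can be computed in strongly polynomial time (Theorem~\ref{thm:main} and Corollary~\ref{cor:LP}). There is no restriction on the number of factors, on their numbers of facets, or on the size of the coefficients. The same bounds on the number of steps hold for strategy improvement in discounted two-player stochastic games.

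Our second result is combinatorial. It was shown in \cite{maat} that the vertices of a hypercubelike polyhedron form a lopsided set. We prove that a local condition is enough: all bounded $2$-faces are quadrilaterals. Under this condition, ranking the facets by their optimal values gives a pivot rule that meets the Hirsch bound (Theorem~\ref{thm:cubical}). From this we derive a pivot rule with at most $d(n-d+1)$ pivots on every $d$-dimensional polytope with $n$ facets that is combinatorially a product of polygons and simplices (Theorem~\ref{thm:polygons}). This covers all realizations, including the deformed products of polygons on which several classical rules take $\Theta(n^{\lfloor d/2\rfloor})$ pivots for fixed $d$ \cite{amentaziegler}.

These results fall short of settling the general question, which remains open. Also, our rules solve LPs on faces to decide where to go. They show that polynomial pivot rules exist on these classes, and they are not meant as faster LP solvers.

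\paragraph{Related work.} Short improving paths on combinatorial cubes are well known, see \cite{szabowelzl,blanchard}, and the base case of our induction is that argument. Blanchard, De Loera and Louveaux \cite{blanchard} bound monotone diameters of several other families. A small undirected diameter does not in general imply a small monotone diameter, as Black \cite{black} showed for lattice polytopes.

Two ingredients of our main proof are classical. Entering the face with the best optimal value, in order to rule out the competing faces, is the idea behind the bounds of Kalai and Kleitman \cite{kalai92,kalaikleitman}. The order in which we visit the facets of a factor comes from a line shelling \cite{bruggessermani}. The new point is that this order lets us restrict \emph{all} factors to facets at the same time. The depth of the recursion is then the dimension of one factor and not of the whole polyhedron.

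Lopsided sets were introduced by Lawrence \cite{lawrence}, and \cite{bandelt,chalopin} develop their theory. Chepoi and Maat \cite{chepoimaat} extend them to Cartesian products. Counting sinks in faces, which we use in Section~\ref{sec:lopsided}, is a technique from \cite{kalai88}. Polytopes of actions appear in robust Markov decision processes \cite{iyengar}, and the corresponding LPs are Leontief substitution systems in the sense of \cite{veinott} once the vertices of the polytopes are listed. Listing the vertices changes the graph of the polyhedron, however, so it gives no bound on improving paths.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The simplex algorithm} minimizes $c^Tx$ over a pointed polyhedron $P$. We always assume that the objective is bounded from below and that a starting vertex is given. A bounded edge from $u$ to $v$ is \emph{improving} if $c^Tv<c^Tu$, and an \emph{improving path} consists of improving edges. The polyhedron is \emph{simple} if every vertex lies on exactly $\dim P$ facets. In that case every step along an edge is one nondegenerate pivot. For other polyhedra we count steps along edges.

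\paragraph{Polytopes.} If $R$ is a facet of a polytope $Q$, then $s_R$ denotes an affine function that is nonnegative on $Q$ and vanishes there exactly on $R$. We use three standard facts \cite{ziegler}. Let $a$ be a vertex of $Q$.
\begin{enumerate}
\item[(P1)] Let $u$ be parallel to the affine hull of $Q$. Then $a+\varepsilon u\in Q$ for all small $\varepsilon>0$ if and only if $s_R$ is nondecreasing in direction $u$ for every facet $R$ containing $a$.
\item[(P2)] An affine function that vanishes at $a$ and is negative somewhere on $Q$ is negative at a neighbor of $a$.
\item[(P3)] A face of $Q$ has at most as many facets as $Q$.
\end{enumerate}
We define the \emph{depth} of $Q$ to be $0$ if any two vertices of $Q$ are adjacent, and otherwise to be one more than the largest depth of a facet of $Q$. If $Q$ has depth at most $s\geq1$, then its facets have depth at most $s-1$. Simplices have depth $0$, simplicial polytopes have depth at most $1$, and polytopes of dimension $r\geq 1$ have depth at most $r-1$.

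\paragraph{Stochastic games with action polytopes} are played by a Maximizer and a Minimizer on a finite set of states, with a discount factor $0\leq\gamma<1$. An action is a pair $(w,q)$ of a reward and a probability distribution for the next state. The Maximizer owns the states $1,\ldots,k$, and the actions available at state $i$ form a polytope $Q_i$. The Minimizer has finitely many actions at each remaining state.

A \emph{strategy} $\sigma=(\sigma_1,\ldots,\sigma_k)$ chooses a vertex $\sigma_i$ of each $Q_i$. We write $\sigma[i\to a]$ for the strategy in which $\sigma_i$ is replaced by $a$. For a vector $v$ indexed by the states, let $T_\sigma v$ have the entry $w+\gamma q^Tv$ at a Maximizer state $i$, where $(w,q)=\sigma_i$. At a Minimizer state it has the minimum of this expression over the available actions. The map $T_\sigma$ is monotone and is a contraction in the maximum norm. Its fixed point $\val_\sigma$ is the value of $\sigma$ against a best response. By iterating $T_\sigma$ we see that
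\begin{equation}\label{eq:monotone}
T_\sigma v\geq v\ \Rightarrow\ \val_\sigma\geq T_\sigma v,
\qquad\qquad
T_\sigma v\leq v\ \Rightarrow\ \val_\sigma\leq v .
\end{equation}
Some strategy maximizes all entries of $\val_\sigma$ at once \cite{shapley}. Hence a strategy is optimal if and only if it maximizes their sum.

\paragraph{Abstract objective functions} on a pointed simple polyhedron $P$ are injective real functions $\varphi$ on its vertices such that the vertex set of every nonempty face has exactly one sink. Here a \emph{sink} of a set $M$ of vertices is an element of $M$ that has no neighbor in $M$ with a smaller value. A linear objective that is bounded from below and takes distinct values on the vertices is an example. An edge is improving if $\varphi$ decreases along it. We write $V(F)$ for the vertex set of a face $F$, and $\varphi(F)$ for the minimum of $\varphi$ on $V(F)$. A \emph{sublevel set} is a nonempty set of the form $\{v\in V(P):\varphi(v)\leq\theta\}$.

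\paragraph{Lopsided sets} are the subsets $C\subseteq\{-1,1\}^m$ with the following property. Whenever the part of $C$ in a face of the hypercube is symmetric about the center of that face, it contains all or none of the vertices of the face \cite{lawrence}. The set $C$ is \emph{multi-connected} if it can be ordered so that every initial segment meets every face of the hypercube in a connected or empty set of vertices. Every multi-connected set is lopsided. This is proved in \cite[Section 4]{maat}, using \cite[Proposition 4.2]{chalopin}.

\section{From simplices to action polytopes}\label{sec:main}

Throughout this section $Q_1,\ldots,Q_k$ are polytopes, $Q_i$ has $m_i$ facets, and $n=m_1+\cdots+m_k\geq1$. A point counts as having no facets. Let
\[
K_i=\{\mu\,(a,1): a\in Q_i,\ \mu\geq0\}
\]
be the cone over $Q_i$. We consider LPs with one block of variables for each cone and exactly $k$ equations:
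\begin{equation}\label{eq:LP}
\min\ \sum_{i=1}^k c_i^Tx_i
\qquad\text{s.t.}\qquad
\sum_{i=1}^kA_ix_i=b\in\R^k,\qquad x_i\in K_i\quad(i=1,\ldots,k).
\end{equation}

\begin{definition}
The feasible region $P$ of \eqref{eq:LP} is \emph{productlike} if it is nonempty and every $x\in P$ satisfies $x_i\neq0$ for all $i$.
\end{definition}

\paragraph{Connection to the LP formulations of games.} Let $\mu_i$ be the last coordinate of $x_i$. Suppose that the $i$-th equation reads
\[
\mu_i-\sum_{j=1}^k p_{ij}(x_j)=b_i,
\]
where $b_i>0$ and each $p_{ij}$ is linear and nonnegative on $K_j$. Then $\mu_i>0$ at every feasible point, so the feasible region is productlike if it is nonempty. The flow LP of a discounted Markov decision process with action polytopes has this form, with $\mu_i$ the flow through state $i$. So does the LP of \cite{maat}. There $Q_i$ is a simplex whose vertices are the outgoing edges of node $i$, and the sink contributes a point.

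\paragraph{A common description.} We treat LPs and games together by isolating the two properties that the proof uses.

\begin{definition}\label{def:affine}
A \emph{locally affine problem} on $Q_1,\ldots,Q_k$ consists of a nonempty set of \emph{admissible} strategies, and for every admissible $\sigma$ a cost $\varphi(\sigma)$ and affine functions $\rho_i^\sigma$ on $Q_i$ with $\rho_i^\sigma(\sigma_i)=0$. We require the following for every admissible $\sigma$.
\begin{enumerate}
\item[(A)] If $a$ is a vertex of $Q_i$ and $\rho_i^\sigma(a)<0$, then $\sigma[i\to a]$ is admissible and has smaller cost than $\sigma$.
\item[(B)] If $\tau$ is admissible and $\varphi(\tau)<\varphi(\sigma)$, then $\rho_i^\sigma(\tau_i)<0$ for some $i$.
\end{enumerate}
A move as in (A) is an \emph{edge switch} if $a$ is adjacent to $\sigma_i$ in $Q_i$.
\end{definition}

\begin{lemma}\label{lem:LP}
An LP \eqref{eq:LP} with a productlike feasible region $P$ defines a locally affine problem. Its admissible strategies correspond to the vertices of $P$, their costs are the objective values, and every edge switch is an improving edge of $P$.
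\end{lemma}

\begin{proof}
Let $x\in P$, and let $C_i$ be the smallest face of $K_i$ containing $x_i$. Then $x$ is a vertex if and only if the matrix $(A_1\ \cdots\ A_k)$ is injective on the product of the linear spans of the $C_i$. Each $C_i$ has dimension at least $1$ and the matrix has $k$ rows. So $x$ is a vertex if and only if $x_i=\mu_i(\sigma_i,1)$ for some strategy $\sigma$, and the matrix $B_\sigma$ with columns $A_i(\sigma_i,1)$ is invertible. In that case $\mu=B_\sigma^{-1}b>0$, so $\sigma$ determines $x$. We call such a strategy admissible and let $\varphi(\sigma)$ be the objective value of $x$.

For admissible $\sigma$, let $y$ solve $y^TA_i(\sigma_i,1)=c_i^T(\sigma_i,1)$ for all $i$. Define the reduced costs
\[
\rho_i^\sigma(a)=c_i^T(a,1)-y^TA_i(a,1).
\]
These vanish at $\sigma_i$, and $y^Tb=\varphi(\sigma)$. Hence every $x\in P$ with blocks $x_i=\mu_i(a_i,1)$ satisfies
\begin{equation}\label{eq:reduced}
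\sum_i c_i^Tx_i-\varphi(\sigma)=\sum_i\mu_i\,\rho_i^\sigma(a_i).
\end{equation}
Applying this to the vertex of $\tau$ gives (B).

For (A), suppose that $\rho_i^\sigma(a)<0$. For $\theta\geq0$ let $\mu(\theta)=B_\sigma^{-1}\bigl(b-\theta A_i(a,1)\bigr)$, and let $x(\theta)$ have the blocks
\[
x_i(\theta)=\mu_i(\theta)(\sigma_i,1)+\theta(a,1),\qquad x_j(\theta)=\mu_j(\theta)(\sigma_j,1)\quad(j\neq i).
\]
This point is feasible as long as $\mu(\theta)\geq0$. By \eqref{eq:reduced} its objective value is $\varphi(\sigma)+\theta\rho_i^\sigma(a)$. The objective is bounded from below, so there is a first $\theta^*>0$ at which some $\mu_j$ vanishes. Since $P$ is productlike, this happens only for $j=i$. In particular the $i$-th entry of $B_\sigma^{-1}A_i(a,1)$ is nonzero, so $B_{\sigma[i\to a]}$ is invertible. Thus $x(\theta^*)$ is a vertex with strategy $\sigma[i\to a]$ and smaller objective value.

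Finally, if $a$ is adjacent to $\sigma_i$, then $(\sigma_i,1)$ and $(a,1)$ span a face of $K_i$. The segment from $x(0)$ to $x(\theta^*)$ is then the intersection of $P$ with a face of $K_1\times\cdots\times K_k$, so it is an edge of $P$.
\end{proof}

\begin{lemma}\label{lem:game}
A stochastic game with action polytopes defines a locally affine problem in which all strategies are admissible and the strategies of minimum cost are the optimal ones.
\end{lemma}

\begin{proof}
Let $\varphi(\sigma)$ be minus the sum of the entries of $\val_\sigma$, and let
\[
\rho_i^\sigma(w,q)=\val_\sigma(i)-w-\gamma q^T\val_\sigma .
\]
If $\rho_i^\sigma(a)<0$, then $T_{\sigma[i\to a]}\val_\sigma\geq\val_\sigma$ with strict inequality at $i$. So (A) follows from \eqref{eq:monotone}. If $\rho_i^\sigma(\tau_i)\geq0$ for all $i$, then $T_\tau\val_\sigma\leq\val_\sigma$. Then \eqref{eq:monotone} gives $\val_\tau\leq\val_\sigma$, which proves (B).
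\end{proof}

\paragraph{Proving the main theorem.} The main result of this paper is the following.

\begin{theorem}\label{thm:main}
Consider a locally affine problem on polytopes $Q_1,\ldots,Q_k$ of depth at most $s$, with $n$ facets in total. From every admissible strategy, a strategy of minimum cost can be reached by at most $k(kn)^s$ edge switches.
\end{theorem}

A \emph{box} is a product $F=F_1\times\cdots\times F_k$ of nonempty faces $F_i\subseteq Q_i$. If $F$ contains an admissible strategy, then $\opt(F)$ is the smallest cost of such a strategy. The strategies that attain it are \emph{optimal in $F$}.

\begin{lemma}\label{lem:optimal}
Let $\sigma$ be an admissible strategy in a box $F$. If $\sigma$ is optimal in $F$, then $\rho_i^\sigma\geq0$ on all of $F_i$ for every $i$. Otherwise $\sigma$ has an edge switch that stays in $F$.
\end{lemma}

\begin{proof}
In the first case, (A) shows that $\rho_i^\sigma$ is nonnegative at the vertices of $F_i$, and hence on $F_i$. In the second case, (B) shows that some $\rho_i^\sigma$ is negative somewhere on $F_i$. By (P2) it is negative at a neighbor of $\sigma_i$ in $F_i$.
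\end{proof}

The next lemma is the heart of the proof. It assumes that in each factor we know one action that is too bad ever to be used again. It then reduces the problem to fewer than $n$ problems in which all these factors are replaced by facets.

\begin{lemma}\label{lem:rounds}
Let $G$ be a box and let $I$ be a nonempty set of indices such that $G_i$ is a single vertex for $i\notin I$. For $i\in I$ let $p_i$ be a vertex of $G_i$. Let $\sigma^0\in G$ be admissible, and assume that
\begin{equation}\label{eq:dead}
\sigma_i\neq p_i\quad\text{for all }i\in I\text{ and all admissible }\sigma\in G\text{ with }\varphi(\sigma)\leq\varphi(\sigma^0).
\end{equation}
Then each of these strategies $\sigma$ can be assigned a box $R(\sigma)$ with $\sigma\in R(\sigma)\subseteq G$, such that:
\begin{enumerate}
\item $R(\sigma)_i$ is a facet of $G_i$ for every $i\in I$.
\item If $\sigma^{t+1}$ is any optimal strategy in $R(\sigma^t)$ for $t=0,1,\ldots$, then $\sigma^{t}$ is optimal in $G$ for some $t\leq n-1$.
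\end{enumerate}
\end{lemma}

\begin{proof}
Fix a strategy $\tau$ that is optimal in $G$. For $i\in I$ and a vertex $a\neq p_i$ of $G_i$, define
\begin{equation}\label{eq:lambda}
\lambda_i(a)=\min\left\{\frac{s_E(\tau_i)}{s_E(p_i)}\ :\ E\text{ is a facet of }G_i,\ a\in E,\ p_i\notin E\right\}.
\end{equation}
The set on the right is nonempty, because $a$ is the intersection of the facets that contain it. Clearly $\lambda_i(a)\geq0$. For $i\in I$ let $R(\sigma)_i$ be a facet that attains the minimum for $a=\sigma_i$, and for $i\notin I$ let $R(\sigma)_i=G_i$. This gives item 1.

The costs of $\sigma^0,\sigma^1,\ldots$ do not increase, so \eqref{eq:dead} applies to all of these strategies. Consider one round, and write $R=R(\sigma^t)$ and $\sigma=\sigma^{t+1}$. Since $\sigma_i\in R_i$, we have
\begin{equation}\label{eq:nonincreasing}
\lambda_i(\sigma_i)\leq\lambda_i(\sigma_i^t)\qquad\text{for all }i\in I.
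\end{equation}
We claim that $\sigma$ is optimal in $G$ if all of these are equalities.

Suppose that they are equalities and that $\sigma$ is not optimal in $G$. By (B) there is an index $i$ with $\rho_i^\sigma(\tau_i)<0$. Then $\tau_i\neq\sigma_i$, so $i\in I$. We also have $\rho_i^\sigma(p_i)\geq0$, since otherwise $\sigma[i\to p_i]$ would contradict \eqref{eq:dead} by (A). Put $\lambda=\lambda_i(\sigma_i)$, and consider the direction
\[
u=(\tau_i-\sigma_i)-\lambda\,(p_i-\sigma_i).
\]
It leads towards the optimal action and away from the bad one. For a facet $E$ of $G_i$ that contains $\sigma_i$, the derivative of $s_E$ in direction $u$ is
\[
s_E(\tau_i)-\lambda\,s_E(p_i).
\]
This is nonnegative if $p_i\in E$, and by \eqref{eq:lambda} it is nonnegative if $p_i\notin E$. For $E=R_i$ it is zero, because $\lambda=\lambda_i(\sigma^t_i)$. By (P1) we get $\sigma_i+\varepsilon u\in R_i$ for small $\varepsilon>0$. But
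\[
\rho_i^\sigma(\sigma_i+\varepsilon u)=\varepsilon\bigl(\rho_i^\sigma(\tau_i)-\lambda\,\rho_i^\sigma(p_i)\bigr)<0 .
\]
Since $\sigma$ is optimal in $R$, this contradicts Lemma~\ref{lem:optimal}. The claim follows.

So every round that does not end at an optimal strategy of $G$ makes one of the inequalities \eqref{eq:nonincreasing} strict. For $i\in I$, the polytope $G_i$ contains the two vertices $\sigma^0_i$ and $p_i$. It has at most $m_i$ facets by (P3), and at least one of them contains $p_i$. Hence $\lambda_i$ takes at most $m_i-1$ values and decreases at most $m_i-2$ times. An optimal strategy of $G$ is therefore reached after at most $1+\sum_{i\in I}(m_i-2)\leq n-1$ rounds.
\end{proof}

It remains to produce the bad actions. We arrange for the actions of the starting strategy to play this role.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_s=k(kn)^s$. We prove the following by induction on $s$. If $F$ is a box whose factors have depth at most $s$, and $p\in F$ is admissible, then at most $N_s$ edge switches inside $F$ lead from $p$ to an optimal strategy of $F$.

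\emph{Base case.} Let $s=0$, and fix an optimal strategy $\tau$ of $F$. As long as the current strategy $\sigma$ is not optimal in $F$, (B) gives an index $i$ with $\rho_i^\sigma(\tau_i)<0$. The vertices $\sigma_i$ and $\tau_i$ are then distinct and adjacent, so moving to $\sigma[i\to\tau_i]$ is an edge switch. No index is used twice, so there are at most $k$ switches.

\emph{A chain of boxes.} Let $s\geq1$. We define boxes
\[
F=G^0\supseteq G^1\supseteq\cdots\supseteq G^k=\{p\}
\]
and sets of free indices $I^\ell$, starting with $I^0=\{1,\ldots,k\}$. For $i\in I^\ell$, let $G^{\ell,i}$ be obtained from $G^\ell$ by replacing its $i$-th factor by the vertex $p_i$. This box contains $p$. Choose $i\in I^\ell$ for which $\opt(G^{\ell,i})$ is smallest, and set $G^{\ell+1}=G^{\ell,i}$ and $I^{\ell+1}=I^\ell\setminus\{i\}$.

\emph{Walking along the chain.} The strategy $p$ is optimal in $G^k$. For $\ell=k-1,\ldots,0$ we move from an optimal strategy of $G^{\ell+1}$ to an optimal strategy of $G^\ell$. If the current strategy is already optimal in $G^\ell$, there is nothing to do. Otherwise we make one edge switch inside $G^\ell$, which is possible by Lemma~\ref{lem:optimal}. The resulting strategy $\sigma^0$ satisfies
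\[
\varphi(\sigma^0)<\opt(G^{\ell+1})\leq\opt(G^{\ell,i})\qquad\text{for all }i\in I^\ell .
\]
Hence \eqref{eq:dead} holds for $G=G^\ell$ and $I=I^\ell$.

We now carry out the rounds of Lemma~\ref{lem:rounds}. Every factor of a box $R(\sigma^t)$ is a vertex or a facet of some $F_i$, so it has depth at most $s-1$. By the induction hypothesis, each round takes at most $N_{s-1}$ edge switches. We reach an optimal strategy of $G^\ell$ after at most
\[
1+(n-1)N_{s-1}\leq nN_{s-1}
\]
switches. Summing over the $k$ values of $\ell$ gives $knN_{s-1}=N_s$.
\end{proof}

\subsection{Computing the path}

We use the theorem that LPs can be solved in strongly polynomial time, with an exact optimal solution as output \cite{openai}, \cite[Theorem 1]{litangfang}.

\begin{corollary}\label{cor:LP}
Consider an LP \eqref{eq:LP} with a productlike feasible region, where the $Q_i$ are given by inequalities.
\begin{enumerate}
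\item If all $Q_i$ have dimension at most $r$, then every vertex has an improving path to an optimum of length at most $k^rn^{r-1}$.
\item If all $Q_i$ are simplicial, then there is such a path of length at most $k^2n$.
\end{enumerate}
For fixed $r$, and in the simplicial case, the path can be computed in strongly polynomial time. The same length bounds hold for edge switches in stochastic games with action polytopes.
\end{corollary}

\begin{proof}
The bounds follow from Lemmas~\ref{lem:LP} and~\ref{lem:game} and Theorem~\ref{thm:main}, with $s=r-1$ and $s=1$ respectively.

The procedure in the proof has recursion depth $s$, and each call makes at most $kn$ recursive calls. A call needs polynomially many of the following operations: finding an optimal vertex in a box, listing the facets of a face $F_i$, finding an edge of $F_i$ at $\sigma_i$ along which $\rho_i^\sigma$ decreases, and comparing the ratios in \eqref{eq:lambda}. Restricting to a box amounts to turning some inequalities of \eqref{eq:LP} into equations. The required edge is given by a vertex that minimizes $\rho_i^\sigma$ over a cross-section of the tangent cone of $F_i$ at $\sigma_i$. So each operation reduces to polynomially many LPs and Gaussian eliminations. Their data come from the input and from basic solutions of the input system, so bit lengths do not accumulate.
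\end{proof}

\section{Polygons and lopsided sets}\label{sec:lopsided}

The proof above uses the geometry of the factors. We now give a combinatorial argument that works for every realization of a product of polygons and simplices. In this section $P$ is a pointed simple polyhedron of dimension $d$ with $n$ facets, and $\varphi$ is an abstract objective function on $P$.

If $uv$ is an edge of $P$, then exactly one facet $f$ contains $u$ but not $v$, and exactly one facet $g$ contains $v$ but not $u$. We say that the step from $u$ to $v$ \emph{exchanges $f$ for $g$}. For every facet $f$ containing $u$, at most one bounded edge at $u$ leaves $f$.

\begin{definition}
A sublevel set $U$ is \emph{cubical} if every bounded $2$-face of $P$ whose vertices all lie in $U$ is a quadrilateral. A pair $\{f,g\}$ of facets is an \emph{exchange pair} of $U$ if some edge with both ends in $U$ exchanges $f$ for $g$.
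\end{definition}

A hypercubelike polyhedron \cite{maat} has its facets divided into $d$ classes, each consisting of one facet or two disjoint facets. The sides of a bounded $2$-face alternate between two classes, so there are four of them. Hence all its sublevel sets are cubical. We first show that in any cubical set, the exchange pairs behave like opposite facets of a cube.

\begin{lemma}\label{lem:sides}
Let $\{f,g\}$ be an exchange pair of a cubical sublevel set $U$. Then $U$ can be partitioned into two \emph{sides}, one containing $V(f)\cap U$ and the other containing $V(g)\cap U$. An edge in $U$ joins the two sides if and only if it exchanges $f$ and $g$.
\end{lemma}

\begin{proof}
Give a step along an edge the weight $1$ if it exchanges $f$ for $g$, the weight $-1$ if it exchanges $g$ for $f$, and the weight $0$ otherwise. When we walk around a quadrilateral, opposite edges exchange the same two facets in opposite directions. So the total weight of this walk is $0$.

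We construct $h:U\to\mathbb{Z}$ such that every step from $u$ to $v$ inside $U$ has weight $h(v)-h(u)$. We process the vertices in order of increasing $\varphi$. Every vertex $u$ after the first has an earlier neighbor, and this neighbor prescribes $h(u)$. We must check that two earlier neighbors $v,v'$ prescribe the same value.

Since $P$ is simple, the edges $uv$ and $uv'$ lie in a common $2$-face. Its graph is a path or a cycle. It cannot be a path, as there would be a sink on either side of $u$. A cycle with one sink has only one local maximum, which here is $u$. So all other vertices of the face come before $u$, and the face is a quadrilateral. Its total weight is $0$, so $v$ and $v'$ prescribe the same value.

The set $V(f)\cap U$ is connected, because improving paths inside $f$ stay in $U$ and lead to the sink of $f$. All its edges have weight $0$, so $h$ is constant on it. The same holds for $g$. As $\{f,g\}$ is an exchange pair, we may shift $h$ so that the two constants are $0$ and $1$. Every edge along which $h$ changes joins a vertex of $f$ to a vertex of $g$. Since $U$ is connected, $h$ takes only the values $0$ and $1$. The sides are $h^{-1}(0)$ and $h^{-1}(1)$.
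\end{proof}

A side need not be contained in a proper face of $P$, so the definition of an abstract objective function does not apply to it directly. Nevertheless, intersections of sides have unique sinks.

\begin{lemma}\label{lem:sink}
Let $U$ be a cubical sublevel set, let $F$ be a face of $P$, and let $H_1,\ldots,H_t$ be sides of exchange pairs. Then $V(F)\cap U\cap H_1\cap\cdots\cap H_t$ has at most one sink.
\end{lemma}

\begin{proof}
We use induction on $t$, for all faces at once. For $t=0$, a sink of $V(F)\cap U$ is a sink of $V(F)$, because $U$ is a sublevel set.

Let $t\geq1$, and let $H_t$ be the side of $f$ in the pair $\{f,g\}$. Define
\begin{align*}
M&=V(F)\cap U\cap H_1\cap\cdots\cap H_{t-1}, & X&=M\cap H_t,\\
C&=M\cap V(f), & Y&=C\cup(M\setminus H_t).
\end{align*}
Then $X\cup Y=M$ and $X\cap Y=C$. By Lemma~\ref{lem:sides} there is no edge between $X\setminus C$ and $Y\setminus C$. Writing $\sinks(\cdot)$ for the number of sinks, we claim that
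\begin{equation}\label{eq:count}
\sinks(X)+\sinks(Y)=\sinks(M)+\sinks(C).
\end{equation}
We check that each vertex of $M$ contributes equally to both sides.
\begin{itemize}
\item A vertex of $X\setminus C$ has the same neighbors in $X$ as in $M$, and it lies in neither $Y$ nor $C$. Vertices of $Y\setminus C$ are treated symmetrically.
\item A vertex of $C$ has at most one neighbor in $M\setminus C$, since at most one of its edges leaves $f$. So in one of the sets $X,Y$ it has the same neighbors as in $M$, and in the other it has the same neighbors as in $C$.
\end{itemize}
This proves \eqref{eq:count}.

The induction hypothesis for $F$ and for $F\cap f$ gives $\sinks(M)\leq1$ and $\sinks(C)\leq1$. If $Y$ is empty, then $X=M$ and we are done. Otherwise $Y$ has a sink, and \eqref{eq:count} gives $\sinks(X)\leq1$.
\end{proof}

Call an improving edge \emph{forward} if it exchanges a facet $f$ for a facet $g$ with $\varphi(g)<\varphi(f)$.

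\begin{theorem}\label{thm:cubical}
Let $U$ be a cubical sublevel set with $m$ exchange pairs.
\begin{enumerate}
\item Recording the side of a vertex for each exchange pair gives an injective map $U\to\{-1,1\}^m$. Its image is multi-connected, and hence lopsided.
\item Every vertex of $U$ other than the optimum has a forward edge.
\item A path of forward edges that starts in $U$ never returns to a facet that it has left. In particular, it has length at most $n-d$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item 1.} Let $M$ be a nonempty intersection of $U$ with some sides. By Lemma~\ref{lem:sink}, every vertex of $M$ has an improving path inside $M$ to its unique sink. So $M$ meets every sublevel set in a connected or empty set.

By Lemma~\ref{lem:sides}, every edge in $U$ changes exactly one coordinate of the map. The vertices with a given image therefore form a connected set without edges, so the map is injective. The preimage of a face of the hypercube is an intersection of $U$ with sides. Hence ordering $U$ by increasing $\varphi$ shows that the image is multi-connected.

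\emph{Item 2.} Let $o$ be the optimal vertex. For an exchange pair $\{f,g\}$ we first show that
\begin{equation}\label{eq:forward}
\varphi(g)<\varphi(f)\quad\Longleftrightarrow\quad o\text{ lies on the side of }g .
\end{equation}
Suppose that $o$ lies on the side of $g$. The best vertex of $f$ lies in $U$, and it has an improving path to $o$. This path changes sides, so it visits a vertex of $g$ after at least one step. Thus $\varphi(g)<\varphi(f)$. If $o$ lies on the side of $f$, the same argument gives the opposite inequality. This proves \eqref{eq:forward}.

Now let $u\in U\setminus\{o\}$, and let $M$ be the intersection of $U$ with all sides that contain both $u$ and $o$. The vertex $o$ is a sink of $M$, so $u$ is not, by Lemma~\ref{lem:sink}. Take an improving edge from $u$ to some $v\in M$, and say that it exchanges $f$ for $g$. The side of $f$ contains $u$ but not $v$. By the definition of $M$ it does not contain $o$. So the edge is forward by \eqref{eq:forward}.

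\emph{Item 3.} By \eqref{eq:forward}, a forward edge never leaves a side that contains $o$. After exchanging $f$ for $g$, the path therefore stays on the side of $g$, which contains no vertex of $f$. It follows that every step enters a facet that the path has not touched before. The first vertex lies on $d$ facets, so there are at most $n-d$ steps.
\end{proof}

A product of polygons is not cubical in general. However, a polygon no longer matters once one of its vertices is worse than the current vertex. A chain of faces like the one in Section~\ref{sec:main} achieves this for all polygons at once.

\begin{theorem}\label{thm:polygons}
Let $P$ be a $d$-dimensional polytope with $n$ facets that is combinatorially equivalent to a product of polygons and simplices. For every abstract objective function, every vertex has an improving path to the optimum of length at most $d(n-d+1)$. For a linear objective with distinct values on the vertices, this path can be computed in strongly polynomial time.
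\end{theorem}

\begin{proof}
Let $p$ be the starting vertex. Define faces
\[
P=G^0\supset G^1\supset\cdots\supset G^d=\{p\},
\]
where $G^{\ell+1}$ has the smallest value of $\varphi$ among the facets of $G^\ell$ that contain $p$. For $\ell=d-1,\ldots,0$ we move from the sink of $G^{\ell+1}$ to the sink of $G^\ell$. If these differ, we first take any improving edge in $G^\ell$, to a vertex $u$. Let $U=\{v\in V(G^\ell):\varphi(v)\leq\varphi(u)\}$. Since $\varphi(u)<\varphi(G^{\ell+1})$, no vertex of $U$ lies on a facet of $G^\ell$ that contains $p$.

We claim that $U$ is a cubical sublevel set of $G^\ell$. The face $G^\ell$ is again combinatorially a product of polygons and simplices. Let $E$ be a $2$-face of $G^\ell$ that is not a quadrilateral. Then $E$ is the product of a $2$-face $E_i$ of one factor with vertices of the other factors. Let $p_i$ be the component of $p$ in that factor. If the factor is a polygon, then $p_i\in E_i$. If it is a simplex of dimension at least $2$, then any two of its vertices lie on a common facet. In both cases some vertex of $E_i$ lies on a facet of the factor that contains $p_i$. So some vertex of $E$ lies on a facet of $G^\ell$ that contains $p$, and this vertex is not in $U$. This proves the claim.

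The face $G^\ell$ has dimension $d-\ell$ and at most $n-\ell$ facets. By Theorem~\ref{thm:cubical}, forward edges of $G^\ell$ lead from $u$ to its sink in at most $n-d$ steps. Each of the $d$ stages thus takes at most $n-d+1$ steps.

To compute the path we only need the optimal values of the facets of $G^0,\ldots,G^{d-1}$, followed by ordinary pivot computations. This takes at most $dn$ LPs, and the product structure does not have to be known.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

We showed that the short improving paths on the polyhedra of games do not depend on all actions being adjacent. They persist for arbitrary action polytopes of bounded dimension. In particular, a counterexample to the monotone polynomial Hirsch conjecture cannot be obtained by coupling many low-dimensional polytopes through flow equations, as is done with simplices in lower bounds for specific pivot rules \cite{fhz,maat}.

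Some restriction on the factors cannot be avoided without solving the general problem, since every polytope is productlike with $k=1$. It would be interesting to know whether the exponent $O(r)$ can be lowered to $O(\log r)$, which would match Kalai's bound for a single factor \cite{kalai92}. One may also ask whether the monotone diameter of a productlike polyhedron is bounded by a polynomial in $k$ and the worst monotone diameter among polytopes of the size of its factors. We do not know whether our bounds are tight.

Theorem~\ref{thm:polygons} holds for all realizations and all abstract objective functions, while Theorem~\ref{thm:main} needs the reduced costs to be affine on fixed polytopes. We do not know whether a polynomial bound holds for all combinatorial products of $3$-dimensional polytopes. In a general realization the shape of one factor can change with the position in the others, and the order \eqref{eq:lambda} changes with it.

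Finally, our rules rely on the optimal values of faces. It remains open whether a rule that uses only local information can be polynomial on these classes.

\end{document}
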